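\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\KS}{\operatorname{KS}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Lop}{\Lambda^{\mathrm{op}}}

\title[Seidel elements and generic disc counts]
{Seidel elements and potential functions via generic almost complex structures}
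\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a conjectural degeneration formula, Gonz\'alez and Iritani
related the Seidel element of a circle action to the potential function
of an invariant Lagrangian. We give a short proof of their theorem.
After a small perturbation of the complex structure, finitely many discs
of Maslov index two pass through a given point, and the terms of the
formula become intersection numbers of these discs with Seidel cycles.
No comparison of Kuranishi structures is needed. As a supplement, we show
that the relation holds up to signs without the conjecture, and we
recover the Chan--Lau--Leung--Tseng formula for semi-positive toric
manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a simply-connected smooth projective variety with a
$\C^\times$-action and an $S^1$-invariant K\"ahler form. Let $L\subset M$
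be a closed, connected, $S^1$-invariant Lagrangian with an orientation and
a relative spin structure. Two curve counts are attached to these data.
Sections of the associated $M$-bundle $E\to\P^1$ give the Seidel element
$\tS$, and discs of Maslov index two give the potential function $W$.
Gonz\'alez and Iritani \cite{GI17} related the two by degenerating
$M\times\D$ to $E\cup_M(M\times\D)$. They impose the following conditions,
which we assume throughout (the notation is recalled in \S\ref{s:prelim}):
\begin{itemize}
\item[(i)] $\cM_1(\beta)=\emptyset$ whenever $\mu(\beta)\le0$;
\item[(ii)] the maximal fixed component $F_{\max}$ is a divisor with
normal weight $-1$;
\item[(iii)] $c_1(M)$ is non-negative on effective curves;
\item[(iv)] $\ev(\cM_{\rm S}(\sigma))\cap L=\emptyset$ whenever the
section class $\sigma$ has vertical Chern number $-1$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{GI17}}]\label{thm:main}
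If the degeneration formula \eqref{eq:deg} holds, then
\[
z^{\alpha_0}=\langle\hS^{(2)},dW\rangle+\tS^{(0)}
\]
in $\Lop$, where $\alpha_0$ is the maximal disc class. Consequently
$\KS(\tS)=[z^{\alpha_0}]$ in $\Jac(W)$.
\end{theorem}

The work lies in evaluating the right-hand side of \eqref{eq:deg}, whose
moduli spaces may be obstructed, for instance by sphere bubbles of Chern
number zero. The proof in \cite[\S3.3]{GI17} identifies the fibres of a
forgetful map with real blow-ups of stable discs. It then builds Kuranishi
charts on the source from charts on the target, proves their
transversality, and pulls back multisections.

We avoid all of these steps. Each term of \eqref{eq:deg} is separately
invariant under small deformations of the complex structure on the disc
side, and the deformation need not respect the circle action. After a
generic one, the spheres of Chern number zero miss the discs through a
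given point. The relevant moduli space is then a finite union of open
discs, and the term can be read off. The tools are general ones:
deformation invariance of virtual counts, the Sard--Smale theorem, and
Lazzarini's theorem on simple discs. The proof is complete at the end of
\S\ref{s:deg}, and it quotes no result of \cite{GI17}.

The last two sections are supplements. In \S\ref{s:bundle} we remove the
conjectural hypothesis.

\begin{theorem}\label{thm:uncond}
Let $\st\in H^2(M;\Z/2)$ be the background class of the relative spin
structure (zero for a spin structure). Without assuming \eqref{eq:deg},
there is a sign $\varepsilon=\pm1$ such that
\[
\varepsilon z^{\alpha_0}=\langle\hS^{(2)},dW\rangle+\tS^{(0)},
\]
where $q^d$ now acts on $\Lop$ as $(-1)^{\langle\st,d\rangle}z^d$.
\end{theorem}

A sign cannot be avoided: changing the spin structure on the equator of
$\P^1$ changes $W$ to $-W$. We do not address the degeneration conjecture
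beyond the case needed for Theorem \ref{thm:main}. In \S\ref{s:toric} we
deduce the toric statements \cite[Theorems 1.2 and 1.3]{GI17}
unconditionally. The second is a theorem of Chan--Lau--Leung--Tseng
\cite{CLLT}.

\begin{theorem}\label{thm:toric}
Let $L$ be a torus fibre of a semi-positive toric manifold, with potential
$W=\sum_k w_k$, $w_k=f_k(q)z_k$. Then
$\langle\hS_j,dw_k\rangle=\delta_{jk}z_j$, and $f_j(q)=\exp g_j(y)$ under
the mirror transformation.
\end{theorem}

We end with the sources of our methods. The bookkeeping of homology
classes, and the verification of (i)--(iv) for toric manifolds, are
shortened from \cite{GI17}. Proposition \ref{prop:term} is a form of the
divisor equation; for toric divisors see \cite[Lemma 9.2]{FOOO11}. Generic
counts of Maslov index two discs are standard for monotone Lagrangians
\cite{BC}. Auroux \cite{Au} and Fukaya--Oh--Ohta--Ono \cite{FOOO12}
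computed the potential of $\mathbb F_2$ by deforming away its
$(-2)$-curve. Monotone analogues of Theorem \ref{thm:uncond} in Floer
cohomology are due to Hu--Lalonde \cite{HL}, Charette--Cornea \cite{CC}
and Tonkonog \cite[Theorem 1.7(a)]{To}, who credits the sign to J.~Smith.
The proof in \S\ref{s:bundle} combines two known devices. One is to place
discs in a Seidel bundle, as in \cite{CLLT}. The other is to let two
interior markings collide, as in the proof that the Kodaira--Spencer map
is multiplicative \cite{FOOO16}.

\section{Preliminaries}\label{s:prelim}

We write $J$ for the complex structure of $M$, $n=\dim_\C M$, and $\D$ for
the closed unit disc with coordinate $\zeta$. Fix a point $p\in L$.

\subsection{The potential function}
Let $\cM_1(\alpha)$ be the moduli space of stable discs of class
$\alpha\in H_2(M,L)$ with one boundary marking. The Maslov index $\mu$ is
even. So (i) says that \emph{every non-constant nodal disc has
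$\mu\ge2$}; this includes a constant disc with non-constant sphere bubbles.
For $\mu(\alpha)=2$ define $n_\alpha$ by
$\ev_*[\cM_1(\alpha)]^\vir=n_\alpha[L]$, and put
\[
W=\sum_{\mu(\alpha)=2}n_\alpha z^\alpha,\qquad
dW=\sum_{\mu(\alpha)=2}\alpha\otimes n_\alpha z^\alpha .
\]
The ring $\Lop$ consists of the series $\sum c_\alpha z^\alpha$,
$c_\alpha\in\Q$, with finitely many terms below any given area.

Let $G$ be the group of automorphisms of $\D$ fixing $1$. We orient it by
the diffeomorphism $\phi\mapsto\phi(0)$ onto the open disc. Let $u$ be a
disc with $\mu(u)=2$, cut out transversally by the Cauchy--Riemann
equation and the condition $u(1)=p$. The relative spin structure orients
the orbit $u\circ G$, and comparison with $G$ gives the sign
$\epsilon(u)$. With this convention the basic discs of a toric manifold
count $+1$, as in \cite{GI17}.

\subsection{The Seidel element}
Let $E=(M\times(\C^2\setminus0))/\C^\times$, for the diagonal action, with
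projection $\pi[x,a,b]=a/b\in\P^1$. We identify $M$ with $\pi^{-1}(1)$ by
$x\mapsto[x,1,1]$. The choice of fibre is immaterial, since $GL_2(\C)$
acts on $(a,b)$. A fixed point $x$ gives a section $\sigma_x$. The maximal
component $F_{\max}$ is the only fixed component without positive weights.
We write $\sigma_0$ for the section through a point $x_0\in F_{\max}$.
Section classes have the form $\sigma_0+d$ with $d\in H_2(M)$. By (ii)
their vertical Chern number is
\[
c(\sigma_0+d)=c_1(d)-1 .
\]
Choose a path $\gamma\colon[0,1]\to M$ from $x_0$ to $p$ which is constant
near $0$. The \emph{maximal disc class} $\alpha_0$ is the class of
$\zeta\mapsto\zeta^{-1}\cdot\gamma(|\zeta|)$.

\begin{lemma}[{cf.\ \cite[Lemma 2.2]{GI12}}]\label{lem:basic}
We have $\mu(\alpha_0)=2$. If $\sigma_0+d$ is effective, then $d$ is
effective or zero, so $c_1(d)\ge0$.
\end{lemma}

\begin{proof}
Take a nowhere zero section $\xi$ of $\gamma^*\det TM$, constant near $0$,
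with $\xi(1)\in\det T_pL$. The section $(\zeta^{-1})_*\xi(|\zeta|)$ lies
in $\det TL$ along $\partial\D$. It vanishes only at $0$, near which it
equals $\zeta\xi(0)$ by (ii). Hence $\mu(\alpha_0)=2$.

By Borel's fixed point theorem on the Chow variety, an effective curve in
a section class is homologous to one invariant under all the maps
$[x,a,b]\mapsto[\lambda x,a,\nu b]$. Such a curve is the sum of some
$\sigma_x$ and curves in fibres. If $x\notin F_{\max}$, then
$x=\lim_{\lambda\to0}\lambda y$ for a non-fixed point $y$; put
$x'=\lim_{\lambda\to\infty}\lambda y$. The sections
$[a:b]\mapsto[a\lambda y,a,b]$ tend to $\sigma_x$ as $\lambda\to0$, and to
$\sigma_{x'}$ plus curves in fibres as $\lambda\to\infty$. The moment map
is larger at $x'$ than at $x$, so finitely many such steps lead to
$F_{\max}$.
\end{proof}

Let $\cM_{\rm S}(\sigma)$ be the space of stable spheres in $E$ of class
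$\sigma$ with one marking mapped to the fibre $M$. Its virtual cycle
\[
\cS_d=\ev_*[\cM_{\rm S}(\sigma_0+d)]^\vir
\]
in $M$ has dimension $2n-2+2c_1(d)$. If $c_1(d)=1$, its class is $s_d[M]$
for some $s_d\in\Q$. If $c_1(d)=0$, then by (iv) we can take $\cS_d$
inside $M\setminus L$, and it defines a class in $H^2(M,L;\Q)$. Put
\[
\tS^{(0)}=\sum_{c_1(d)=1}s_d\,q^d,\qquad
\hS^{(2)}=\sum_{c_1(d)=0}\cS_d\,q^d .
\]
The Seidel element is $\tS=\tS^{(0)}+\tS^{(2)}$, where $\tS^{(2)}$ is the
image of $\hS^{(2)}$ in the cohomology of $M$. Unless stated otherwise,
$q^d$ acts on $\Lop$ as $z^d$. The algebra $\Jac(W)$ is the quotient of
$\Lop$ by the ideal generated by $\langle H^1(L),dW\rangle$, and
$\KS(\tS)$ is by definition the class of
$\langle\hS^{(2)},dW\rangle+\tS^{(0)}$.

\subsection{Virtual counts}
Let $\cM$ be a moduli space of stable spheres, or of stable discs with a
boundary marking. Let $\ev$ be the product of its evaluation maps, and let
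$Z$ be a chain of complementary dimension in the target of $\ev$. We call
the points of $\ev^{-1}(Z)$ \emph{solutions}, and
$\ev_*[\cM]^\vir\cdot Z$ their \emph{virtual count}. A stable map is
\emph{regular} if it has no automorphisms and its linearized
Cauchy--Riemann operator is onto.

We use Gromov compactness and the following three facts. The first two
belong to the construction of virtual chains; see \cite{FO},
\cite[\S7.1, \S A1]{FOOO09} and \cite{FOOO18}. They involve no
compatibility with forgetful maps.
\begin{itemize}
\item[(A)] The virtual count is defined if no solution has a boundary node
or is mapped to $\partial Z$. It is constant along any path of tame almost
complex structures and chains $Z$ with this property. A fibre product with
a compact Kuranishi space without boundary is counted by using the virtual
cycle of that space as a constraint.
\item[(B)] Near regular maps the obstruction spaces may be taken to be
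zero. There $\cM$ is an oriented manifold, and its virtual chain is its
fundamental chain. So if all solutions are regular, the virtual count is
an ordinary intersection number.
\item[(C)] A non-constant pseudo-holomorphic disc is either \emph{simple},
meaning that its injective points are dense, or its class is a sum of at
least two classes of non-constant pseudo-holomorphic discs
(Lazzarini \cite{La}; see also \cite[Theorem 3.3.1]{BC}).
\end{itemize}

\section{Evaluation of the degeneration formula}\label{s:deg}

\subsection{The formula and its homology classes}
For $t\ne0$, the pull-back of $E$ by $\zeta\mapsto\zeta/t$ is identified
with $M\times\D$ by $(x,\zeta)\mapsto[x,\zeta,t]$. As $t\to0$ it
degenerates to $E\cup_M(M\times\D)$, where the second piece maps to $E$ by
$(x,\zeta)\mapsto[x,1,0]$. Let $r$ be the resulting map on relative
homology.

For $\alpha\in H_2(M,L)$, let $\hat\alpha=\alpha+[\D]$ be the
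corresponding class in $(M\times\P^1,L\times S^1)$. Let
$\cM^{\rm rel}_{1,1}(\hat\alpha)$ be the space of stable discs in this
class with one boundary marking and one interior marking, the latter
mapped to $M\times\{0\}$. The conjectural formula of \cite{GI17} reads
\begin{equation}\label{eq:deg}
\varphi_*\ev_*[\cM_1(\hat\beta)]^\vir=
\sum_{r(\hat\beta)=\sigma+\hat\alpha}
\ev_*[\cM_{\rm S}(\sigma)\times_M\cM^{\rm rel}_{1,1}(\hat\alpha)]^\vir
\end{equation}
in $H_*(L\times S^1;\Q)$, where $\varphi(x,\zeta)=(\zeta^{-1}x,\zeta)$.
Under (i)--(iv) the conjecture applies to every $\beta$ with
$\mu(\beta)=0$, and we use only these classes.

The section $[\gamma(|\zeta|),\zeta,t]$ has class $\hat0$. As $t\to0$ it
converges to the union of $\sigma_0$ and
$[\zeta^{-1}\gamma(|\zeta|),1,0]$, so $r(\hat0)=\sigma_0+\hat\alpha_0$.
The map $r$ commutes with adding classes in the fibre over $\zeta=1$. By
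the Mayer--Vietoris sequence, the sum in \eqref{eq:deg} therefore runs
over the pairs $(\sigma_0+d,\alpha)$ with
\begin{equation}\label{eq:classes}
d+\alpha=\alpha_0+\beta\quad\text{in }H_2(M,L).
\end{equation}
By Lemma \ref{lem:basic} we may assume $c_1(d)\ge0$, and
$\mu(\alpha)=2-2c_1(d)$. Write the term indexed by $(d,\alpha)$ as
$N(d,\alpha)[L\times S^1]$.

By (i), a map in $\cM_1(\hat\beta)$ has constant projection to $M$.
Constant sections are regular, so the left-hand side of \eqref{eq:deg} is
$\delta_{\beta,0}[L\times S^1]$. Thus \eqref{eq:deg} says that
\begin{equation}\label{eq:num}
\delta_{\beta,0}=\sum_{d+\alpha=\alpha_0+\beta}N(d,\alpha).
\end{equation}

\subsection{Discs for a generic almost complex structure}

\begin{lemma}\label{lem:generic}
Fix an area bound, and consider only curves below it. For every tame $J'$
sufficiently $C^\infty$-close to $J$:
\begin{itemize}
\item[(a)] spheres have $c_1\ge0$, and non-constant nodal discs have
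$\mu\ge2$.
\end{itemize}
If $J'$ is moreover generic:
\begin{itemize}
\item[(b)] no non-constant sphere with $c_1\le1$ passes through $p$;
\item[(c)] the discs $u$ with $\mu(u)=2$ and $u(1)=p$ are cut out
transversally, and meet no non-constant sphere with $c_1=0$;
\item[(d)] modulo $G$, a class $\alpha$ with $\mu(\alpha)=2$ contains
finitely many such discs $u_1,\dots,u_k$, and
$n_\alpha=\sum_i\epsilon(u_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (i), (iii) and Gromov compactness. By (a) it
suffices to consider simple spheres in (b) and (c). By (a) and (C), every
disc with $\mu=2$ is simple.

For a simple curve, variations of $J'$ supported near any one interior
injective point make the linearized equation surjective, even when the
variation of the map is prescribed at finitely many points
\cite[\S\S3.2, 3.4]{MS}. Indeed, an element of the cokernel vanishes on an
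open set, hence everywhere by unique continuation. So for generic $J'$ the
discs in (c) are cut out transversally, and are isolated modulo $G$. Also,
the simple spheres with a marked point at $p$ form a manifold of dimension
$2c_1-4$. This proves (b).

Now let $u$ be a disc as in (c), let $f$ be a simple sphere with $c_1=0$,
and suppose $u(a)=f(b)$. By (a), $f$ misses $L$. Hence $a$ is an interior
point, and $u$ has injective points mapped outside the image of $f$. We
can therefore solve the linearized equation for $f$ first, and then solve
the one for $u$, with its incidence conditions, without disturbing $f$.
For generic $J'$ these configurations thus form, modulo reparametrization,
a manifold of dimension $2+(2n-4)-2n=-2$. This proves (c).

A boundary node splits a stable disc with one marking into two
non-constant nodal discs. So (a) excludes boundary nodes from
$\cM_1(\alpha)$ along a short path from $J$ to $J'$. By (A), $n_\alpha$ is
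the virtual count of $J'$-holomorphic stable discs with the marking at
$p$. The disc component of a solution is non-constant by (b), so it has
$\mu=2$. Any bubbles then have $c_1=0$, and there are none by (c). The
solutions are thus regular and isolated. Compactness and (B) give (d).
\end{proof}

\subsection{The terms on the right-hand side}

\begin{proposition}\label{prop:term}
If $c_1(d)\ge0$ and $\mu(\alpha)=2-2c_1(d)$, then
\[
N(d,\alpha)=
\begin{cases}
\langle\cS_d,\alpha\rangle\,n_\alpha&\text{if }\mu(\alpha)=2,\\
s_d&\text{if }\alpha=0,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
By (A), $N(d,\alpha)$ is the virtual count of stable discs of class
$\hat\alpha$ which send the boundary marking to $(p,1)$ and the interior
marking to $\cS_d\times\{0\}$. A solution consists of the graph of a disc
$v\colon\D\to M$ and of trees of bubbles lying over points of $\D$. Each
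tree carries at most one marking, so it is non-constant by stability.

Suppose $\mu(\alpha)\le0$. By (i) the projection of a solution to $M$ is
constant. So there is no solution unless $\alpha=0$. In that case the only
candidate is the regular section $v\equiv p$, and the count is
$p\cdot\cS_d=s_d$.

Suppose $\mu(\alpha)=2$, so that $\cS_d\subset M\setminus L$. Keep the
cycle $\cS_d$ fixed, and deform $J$ through structures satisfying Lemma
\ref{lem:generic}(a), using product structures on $M\times\P^1$. A tree
attached at a boundary node would use up the whole Maslov index. The rest
of the solution would then project to a point of $L$, and the interior
marking could not lie on $\cS_d$. Hence there are no boundary nodes, and
by (A) we may count with a generic $J'$.

Now $v(1)=p$. By Lemma \ref{lem:generic}(b), $v$ is non-constant, so
$\mu(v)=2$. By (c) there are no bubbles. Thus $v=u_i\circ\phi$ for a
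unique $i$ and a unique $\phi\in G$. These graphs are regular, because the
linearized operator is the direct sum of those of $v$ and of the inclusion
$\D\subset\P^1$. The coordinate $\phi(0)$ identifies the space of these
graphs with $k$ copies of the open disc. The $i$-th copy is oriented by
$\epsilon(u_i)$, and the interior evaluation on it is the map $u_i$
itself. By (B) and Lemma \ref{lem:generic}(d),
\[
N(d,\alpha)=\sum_i\epsilon(u_i)\,(u_i\cdot\cS_d)
=n_\alpha\langle\cS_d,\alpha\rangle .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiply \eqref{eq:num} by $z^{\alpha_0+\beta}$ and sum over all $\beta$
with $\mu(\beta)=0$. By Gromov compactness, only finitely many non-zero
terms lie below any given area. Proposition \ref{prop:term} gives
\[
z^{\alpha_0}
=\sum_{c_1(d)=0}\ \sum_{\mu(\alpha)=2}
\langle\cS_d,\alpha\rangle\,n_\alpha z^{d+\alpha}
+\sum_{c_1(d)=1}s_dz^d
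=\langle\hS^{(2)},dW\rangle+\tS^{(0)} .
\]
Passing to $\Jac(W)$ gives $\KS(\tS)=[z^{\alpha_0}]$.
\end{proof}

\section{Discs in the associated bundle}\label{s:bundle}

In this section we prove Theorem \ref{thm:uncond}. The target stays fixed,
and the two sides of \eqref{eq:num} arise from two positions of one
constraint. We need one more standard fact, the description of the
manifold in (B) near a node.
\begin{itemize}
\item[(D)] Let a regular map have a stable domain, consisting of a disc
and a sphere joined at an interior node. Near it $\cM$ is homeomorphic to
$V\times\Delta$, where $V$ is the manifold of nodal maps and the
coordinate on the disc $\Delta\subset\C$ is the smoothing parameter of the
domain \cite[\S7.1]{FOOO09}, \cite{FOOO18}. The orientation of $\cM$
differs from the fibre product orientation by $(-1)^{\langle\st,B\rangle}$,
where $B$ is the class of the sphere and $\st$ is the background class
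\cite[Appendix C]{Hu}.
\end{itemize}

\subsection{A family of counting problems}
Put
\[
\hL=\{[x,a,b]: x\in L,\ |a|=|b|=1\},\qquad
(Y,K)=(E\times\P^1,\ \hL\times S^1).
\]
Give $\C^2$ a large multiple of its standard form. Then $E$ is the
K\"ahler quotient of $M\times\C^2$ at the level containing
$L\times S^1\times S^1$, and $\hL$ is Lagrangian. The manifold $Y$ fibres
over $\P^1\times\P^1$, with coordinates $(\pi,\zeta)$. We regard $(M,L)$
as the fibre over $(1,1)$.

Let $E'\subset E$ be the union of $\{[x,a,1]:|a|\le1\}$ and $\sigma_0$.
The projection $[x,a,1]\mapsto x$ extends to a retraction
$(E',\hL)\to(M,L)$ collapsing $\sigma_0$. The spaces $M$, $E$, $E'$ are
simply-connected and $E/E'=M\wedge S^2$, so the pair $(E,E')$ is
$3$-connected. It follows that $H_2(M,L)\to H_2(Y,K)$ is injective. It
also follows that, after framing the two circle factors of $K$, we can
pull back the relative spin structure to $(Y,K)$. Its background class
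takes the value $\langle\st,d\rangle$ on $\sigma_0+d$.

For $0<t<1$ put $B_t(\zeta)=(\zeta-t)/(1-t\zeta)$, and embed
$(M\times\D,L\times S^1)$ in $(Y,K)$ by
\[
\iota_t(x,\zeta)=\bigl([x,\zeta,B_t(\zeta)],\ \zeta\bigr).
\]
Letting $t\to0$ in $\iota_t(\gamma(|\zeta|),\zeta)$ shows, as in
\S\ref{s:deg}, that
$\iota_{t*}\hat\beta=\sigma_0+\alpha_0+\beta+[\D]$.

Fix $\beta$ with $\mu(\beta)=0$. For $0\le t\le1/2$, let $N_t$ be the
virtual count of stable discs in $(Y,K)$ of this class, with a boundary
marking $m_0$ and interior markings $m_1,m_2$ such that
\begin{equation}\label{eq:constraints}
m_0\mapsto([p,1,1],1),\qquad
(\pi,\zeta)(m_1)=(0,0),\qquad
(\pi,\zeta)(m_2)=(\infty,t).
\end{equation}
The class has Maslov index $6$. So the virtual dimension of the moduli
space is $n+10$, which is the codimension of \eqref{eq:constraints}.

\begin{lemma}\label{lem:shape}
Give $E$ a tame almost complex structure for which $\pi$ is holomorphic,
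and give $Y$ the product structure. A solution consists of a main
component, identified with $\D$ by $\zeta$, and of trees lying over points
of $\D$. If $t>0$, then $\pi=\zeta/B_t(\zeta)$ on the whole domain. If
$t=0$, then $\pi$ has degree one on one sphere over $\zeta=0$, is constant
on all other components, and equals $1$ on the main component.
\end{lemma}

\begin{proof}
The degrees of $\zeta$ over the two hemispheres are $1$ and $0$, which
gives the first claim. Those of $\pi$ are $1$ and $1$. So the components
on which $\pi$ is non-constant contain, in total, one zero and one pole of
$\pi$. Each of these components contains the zero or the pole, and a
sphere among them contains both. The marking $m_1$ is joined to the zero
by a (possibly empty) chain of spheres on which $\pi=0$. Hence the zero
lies over $\zeta=0$. Likewise the pole lies over $\zeta=t$.

If $t>0$, both must lie on the main component. There $\pi B_t/\zeta$ has
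no zeros or poles and has modulus one on the boundary. So it is constant,
and the condition at $m_0$ makes it $1$. If $t=0$, they cannot both lie on
the main component, so they lie on one sphere.
\end{proof}

\subsection{The count for $t>0$}
We first use the integrable structure. For $t>0$, Lemma \ref{lem:shape}
shows that a solution is the image under $\iota_t$ of a nodal disc of
class $\hat\beta$. By (i) there is none unless $\beta=0$, and then the
only one is $\iota_t(p,\cdot)$. It is regular and cut out transversally.
Indeed, the linearized problem has index zero, so it suffices to see that
it has no kernel. Parametrize the domain by $\zeta$, which fixes the
markings. A variation of $\pi$ is a section of a line bundle of Maslov
index $4$ with two interior zeros and a boundary zero, so it vanishes. A
vertical variation is a constant in $T_pL$ which vanishes at $m_0$.
Therefore $N_t=\pm\delta_{\beta,0}$.

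For $t=0$, write $v\colon\D\to M=\pi^{-1}(1)$ for the main component. The
tree over $\zeta=0$ gives a point of some $\cM_{\rm S}(\sigma_0+d)$ with
evaluation $v(0)$. The rest projects to a nodal disc in $M$, whose class
$\alpha$ satisfies \eqref{eq:classes}. As in Proposition \ref{prop:term},
a boundary node would force $\mu(\alpha)=2$, $c_1(d)=0$ and $v(0)\in L$,
contrary to (iv). So no solution has a boundary node, for any $t$. By (A),
\begin{equation}\label{eq:N0}
N_0=\pm\delta_{\beta,0}.
\end{equation}

\subsection{The count for $t=0$}
Fix an area bound large enough for all components of solutions. By Gromov
compactness, the following properties survive a small perturbation of the
almost complex structure on $E$:
\begin{itemize}
\item no solution has a boundary node, so $N_0$ is unchanged;
\item spheres in fibres have $c_1\ge0$, and sections have $c\ge-1$;
\item condition (iv) holds.
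\end{itemize}

We perturb in three stages, keeping $\pi$ holomorphic, as in
\cite[\S\S8.3--8.5]{MS}. On the fibre $\pi=1$, take a generic $J'$ as in
Lemma \ref{lem:generic}. Extend it generically to the other fibres; their
simple spheres with $c_1=0$ then sweep out a set of codimension four in
$E$. Finally, add a generic inhomogeneous term supported away from
$\pi=1$. This does not affect curves in fibres. It makes the sections
regular, and makes their evaluation at $1$ and at a second, variable point
transverse to countably many given maps. Consider the pairs $(s,v)$,
consisting of a section $s$ and a $J'$-disc $v$, such that
\begin{equation}\label{eq:pairs}
s(1)=v(0),\qquad v(1)=p,\qquad
(c(s),\mu(v))=(-1,2)\ \text{or}\ (0,0).
\end{equation}
They are now cut out transversally and are isolated. Their sections meet
no non-constant sphere with $c_1=0$ in a fibre. (For the fibre $\pi=1$
this is Lemma \ref{lem:generic}.)

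We claim that these pairs are exactly the solutions. Let $v$ be the main
component of a solution, and let $s$ be its section component. Then
\[
\tfrac12\mu(v)+c(s)+\textstyle\sum c_1(\text{other spheres})=0 .
\]
So either $\mu(v)=2$, $c(s)=-1$ and the other spheres have $c_1=0$, or
$v\equiv p$ and the other spheres have $c_1\le1$. In both cases Lemma
\ref{lem:generic} shows that no non-constant one among them meets $v$.
Hence $s(1)=v(0)$. If $v\equiv p$, then (iv) forces $c(s)=0$, and again
the other spheres have $c_1=0$. Thus $(s,v)$ satisfies \eqref{eq:pairs},
and $s$ meets no non-constant one among them either. By connectedness and
stability there are no other spheres, which proves the claim.

The same argument excludes bubbles from the virtual counts
$u_i\cdot\cS_d$ and $p\cdot\cS_d$ of stable sections. By (A) and (iv),
these counts may be computed with the perturbed structure. By (B) and
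Proposition \ref{prop:term}, the signed number of pairs \eqref{eq:pairs}
of class $(\sigma_0+d,\alpha)$ is therefore $N(d,\alpha)$.

It remains to find the contribution of one pair to $N_0$. Its linearized
operator is an extension of the operator of $(\pi,\zeta)$ by the operator
of $(s,v)$. Both are onto, and the former is the same for all pairs. So
(D) applies, and we may let $\tau\in\Delta$ correspond to the marked disc
$(\D;1,0,\tau)$. On $V\times\Delta$ we have $\zeta(m_2)=\psi(\tau)$, where
$\psi$ is the automorphism of $\D$ taking $1,0$ to
$\zeta(m_0),\zeta(m_1)$. After a fixed change of coordinates on the target
of the evaluation map, \eqref{eq:constraints} thus takes the form
\[
(e(y,\tau),\ \tau)=(0,0),\qquad (y,\tau)\in V\times\Delta .
\]
The homotopy $(e(y,\lambda\tau),\tau)$, $0\le\lambda\le1$, shows that the
local degree of this map is that of $e(\cdot,0)$. The base components of
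$e(\cdot,0)$ fix a M\"obius map by three values, and an automorphism of
$\D$ by its values at $0$ and $1$. The vertical component is the condition
$v(1)=p$. So $e(\cdot,0)$ is a local diffeomorphism. By (D), the pair
contributes $\kappa(-1)^{\langle\st,d\rangle}$ times its own sign, where
$\kappa=\pm1$ comes from the base and is the same for all pairs.

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Comparing this count with \eqref{eq:N0}, we find a sign $\varepsilon$ such
that
\[
\varepsilon\,\delta_{\beta,0}
=\sum_{d+\alpha=\alpha_0+\beta}(-1)^{\langle\st,d\rangle}N(d,\alpha)
\]
whenever $\mu(\beta)=0$. Now sum over $\beta$ as in the proof of Theorem
\ref{thm:main}.
\end{proof}

\section{Semi-positive toric manifolds}\label{s:toric}

Let $X$ be a smooth projective toric variety with $c_1(X)$ nef. Let
$D_1,\dots,D_m$ be its prime toric divisors, with ray generators
$b_1,\dots,b_m$, and put $D=\sum D_i$. Let $L$ be a torus fibre with its
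standard spin structure. By Cho--Oh \cite{CO}, $H_2(X,L)$ has a basis
$\beta_1,\dots,\beta_m$ dual to $D_1,\dots,D_m$, with
$\partial\beta_i=b_i$ and $n_{\beta_i}=1$, and
$\mu(\alpha)=2D\cdot\alpha$. Put $z_i=z^{\beta_i}$, and put
$d_i=D_i\cdot d$ for $d\in H_2(X)$.

Let $\rho_j$ be the action which multiplies the $j$-th homogeneous
coordinate by $\lambda^{-1}$. It satisfies (ii), with $F_{\max}=D_j$ and
$\alpha_0=\beta_j$. We write $\tS_j$ and $\hS_j$ for the corresponding
$\tS$ and $\hS^{(2)}$.

\subsection{Seidel elements and the terms of the potential}
A non-constant disc or sphere which meets $L$ is not contained in $D$. It
meets $D$ by the maximum principle, so it contributes at least $2$ to the
Maslov index. This gives (i). Such a sphere has all $d_i\ge0$ and
$\sum d_ib_i=0$, so it contributes at least $4$. Hence a stable disc with
$\mu=2$ has class $\beta_k+d$, where $d$ is effective or zero and
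$c_1(d)=0$. Therefore
\[
W=\sum_kw_k,\qquad w_k=f_k(q)z_k,\qquad f_k=1+O(q).
\]

The divisors $\hD_i\subset E$ swept out by the $D_i$ add up to the
vertical Chern class. A stable section with $c=-1$ consists of a section
with $c=-1$ and of spheres with $c_1=0$ in fibres. The section lies in
$\bigcup\hD_i$ because it meets this divisor negatively, and the
non-constant spheres lie there by the previous paragraph. This gives (iv).

In the class $\sigma_0$ there are no bubbles, by Lemma \ref{lem:basic}.
Since $\hD_j\cdot\sigma_0=-1$, the sections in this class are the constant
sections of $\hD_j=D_j\times\P^1$. They have normal bundle
$\cO^{n-1}\oplus\cO(-1)$, so they are regular, and $\hS_j=D_j+O(q)$.

Apply Theorem \ref{thm:uncond}. The coefficient of $z_j$ shows that
$\varepsilon=1$. Sort the monomials by their boundary class in $H_1(L)$.
The class $0$ gives $\tS_j^{(0)}=0$, and the class $b_k$ gives
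\begin{equation}\label{eq:toric}
\langle\hS_j,dw_k\rangle=\delta_{jk}z_j .
\end{equation}
This is the first assertion of Theorem \ref{thm:toric}.

\subsection{Correction terms and the mirror transformation}
Let
\[
g_j(y)=\sum_d\frac{(-1)^{d_j}(-d_j-1)!}{\prod_{i\ne j}d_i!}\,y^d,
\]
where the sum runs over the classes $d$ with $c_1(d)=0$, $d_j<0$ and
$d_i\ge0$ for $i\ne j$. Givental's mirror transformation is
\begin{equation}\label{eq:mirror}
\log y^d=\log q^d+\sum_kd_k\,g_k(y).
\end{equation}
Let $\partial_j$ be the derivation with
$\partial_jq^d=\langle\tS_j,d\rangle q^d$. Like \cite{GI17} and
\cite{CLLT}, we use the closed-string computation
\cite[Theorem 1.1]{GI12}, which in this notation says that
\begin{equation}\label{eq:closed}
\partial_j\log y^d=e^{-g_j}d_j .
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:toric}]
Consider the following equations, with coefficients in $H^2(X;\Q)$, for
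series $h_1(q),\dots,h_m(q)$ without constant term:
\[
\tS_j+\sum_k(\partial_jh_k)\,D_k=e^{-h_j}D_j,\qquad j=1,\dots,m .
\]
By \eqref{eq:mirror} and \eqref{eq:closed}, they hold for $h_k=g_k$. They
also hold for $h_k=\log f_k$: multiply \eqref{eq:toric} by $D_k/w_k$ and
sum over $k$.

Suppose that these two solutions differ. Take $d$ of least area such that
the coefficients $a_k$ of $q^d$ in $\log f_k-g_k$ are not all zero, and
put $C=\sum a_kD_k$. Subtract the two systems and use $\tS_j=D_j+O(q)$.
The coefficient of $q^d$ gives $d_jC=-a_jD_j$ for every $j$. Summing over
$j$ gives $(1+c_1(d))C=0$, so $C=0$. Then $a_jD_j=0$, and hence $a_j=0$,
for every $j$. This contradiction shows that $f_j=\exp g_j$.
\end{proof}

\end{document}
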